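\documentclass[11pt,aps,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hn}{\mathcal{H}_n}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{The Dark Matter Inverse Problem Without a Halo Model:\\
Exact Tests and Optimal Event Counts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
Recoil spectra on several targets carry information on the momentum dependence of
dark matter scattering. We determine how many events are needed to extract it when
both the dark matter mass and the velocity distribution are unknown. If the assumed
operator is correct, the halo functions inferred from two targets cannot cross,
whatever mass is used to infer them. This gives a test that is valid for all halos
and masses at any number of events. For detectors with sharp energy resolution we
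prove necessary and sufficient exposures that differ by a factor of about eight at
95\% confidence and power, and we find the best significance attainable at large
exposure. For light dark matter we obtain the asymptotically exact number of events
in closed form. At 10~GeV, with a standard halo and a 5~keV threshold, the counts
expected from 100 argon and about 110 helium events exclude a $q^2$ operator at
$p\simeq0.007$ for every halo and mass. In a solvable model, no analysis of xenon
and germanium reaches 95\% confidence and power with fewer than 4800 events on each.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A direct detection of dark matter (DM) would immediately raise the question of which
operator mediates the scattering. McDermott, Yu and Zurek \cite{MYZ} studied this
inverse problem for cross sections proportional to $q^n$, where $q$ is the momentum
transfer. Using simulated data and a fixed Maxwellian halo, they found that about 300
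events on each of several targets separate the operators at masses of 50~GeV and
above. At 10~GeV, several experiments each needed 1000 events or more. Later
forecasts enlarged the set of operators and refined the statistics
\cite{GP,GGMPZ,KN,EKW}.

The local velocity distribution has not been measured, and a change of halo can
imitate a change of operator. Halo-independent methods \cite{DS,FLW,FKT} address this
by comparing experiments at equal minimal speed. Cherry, Frandsen and Shoemaker
\cite{CFS} showed that the ratio of the halo functions inferred from two targets
measures $n$, and noted that the effect disappears for light DM. Kahlhoefer and Wild
\cite{KW} fitted arbitrary halos to mock data for general operators. In the fitting
approach, $p$-values are obtained by simulating the best-fit model \cite{FK}, which
gives no guarantee for other halos. The two-sample test of Ref.~\cite{HMS} needs no
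fit, but its calibration is asymptotic and it compares only shapes, from which a
power of $q$ drops out. Recent work treats halo uncertainty with divergence bounds
\cite{Herrera} or simulation-based inference \cite{KR}. To our knowledge there is no
operator test with a proven error rate for all halos and masses, and no determination
of the number of events that the best such test needs.

Here we supply both. The starting point is that the halo functions inferred from
different targets at a wrong DM mass are ordered by nuclear mass. Anderson, Fox, Kahn
and McCullough \cite{AFKM} used this kinematic fact to compare a signal with a null
result over a range of masses. We apply it in both directions to positive signals. It
yields an exact test, which in its simplest form uses four event counts
(Theorem~\ref{thm:cross}). We then show that replacing the unknown mass by the two
possible orderings loses at most half of the statistical distance to a wrong
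operator. This fixes the required exposure up to a universal constant
(Theorem~\ref{thm:finite}). The constant can be removed at large exposure
(Theorem~\ref{thm:large}) and for light DM (Theorem~\ref{thm:light}). For two targets
with the same spectrum in minimal speed, the latter gives the optimal significance
for excluding an exponent that is too large by $\Delta$:
\begin{equation}
\cZ^2=\frac{N_1N_2}{N_1+N_2}\,\ln^2\!\Big(\frac{\mu_1}{\mu_2}\Big)\,
\frac{\Delta^2\,{\rm Var}(s)}{\langle(s+\Delta)^2\rangle}.
\label{intro}
\end{equation}
Here $N_{1,2}$ are the event numbers, $\mu_{1,2}$ are the reduced masses, and $s$ is
minus the logarithmic slope of the halo function, with moments taken over the events.

Section II sets out the scattering rate. Section III defines the hypotheses and
develops the statistical tools. Section IV contains the four theorems and two
benchmarks, and Section V concludes. All numbers are evaluated from closed-form
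expressions; no simulation is used.

\section{Preliminaries}

We consider elastic scattering of DM of mass $m$ on $k\ge2$ targets with nuclear
masses $M_1>\dots>M_k$ and reduced masses $\mu_T=mM_T/(m+M_T)$. A recoil of energy
$E_R$ has momentum $q=\sqrt{2M_TE_R}$ and requires a speed of at least $q/2\mu_T$. For
a spin-independent $q^n$ operator \cite{CPW}, the expected number of events per unit
$q$ is
\begin{equation}
\nu_T(q)=b_T(q)+W_T(q)\,g_T(q),\qquad g_T(q)=\eta(q/2\mu_T),
\label{rate}
\end{equation}
where $b_T$ is a known background and
\begin{align}
W_T(q)&=\mathcal{E}_T(q)\Big[Z_T+\frac{f_n}{f_p}(A_T-Z_T)\Big]^2F_T^2(q)
\Big(\frac{q}{q_0}\Big)^{n}\frac{q}{M_T},\\
\eta(v)&=\frac{\rho_0\,\sigma_p}{2m\mu_p^2}
\int_{|\vec v\,'|>v}\frac{f(\vec v\,')}{|\vec v\,'|}\,d^3v'.
\end{align}
The factor $\mathcal{E}_T$ is exposure times efficiency, including thresholds, and
$F_T$ is the nuclear form factor. The halo function $\eta$ contains the local density,
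the cross section on protons and the laboratory velocity distribution. It is
nonnegative and nonincreasing, and we assume nothing else about it.

The weights $W_T$ depend on neither the halo nor the mass. As in Ref.~\cite{MYZ}, the
ratio $f_n/f_p$ is part of the hypothesis being tested. It cancels if all targets have
the same $Z/A$, as $^4$He, $^{16}$O and $^{20}$Ne do. We assume that $b_T$ is
integrable and that $W_T$ is integrable on bounded intervals. Beyond this the form of
$W_T$ is not used until Section~\ref{sec:light}, so any interaction with a known
momentum dependence and a rate of the form \eqref{rate} can be tested.

We write the true spectrum, or signal, as $\lambda_T=b_T+W_Tt_T$, and call $t_T\ge0$
the apparent halo function. It is arbitrary, so the signal may come from an anapole, a
dipole or any other operator. If the true exponent is $n-\Delta$, then
\begin{equation}
t_T(q)=(q/q_0)^{-\Delta}\,\eta(q/2\mu_T).
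\label{apparent}
\end{equation}
For $\Delta>0$ this is nonincreasing, and each target alone is fitted perfectly by the
wrong operator.

\section{Methodology}

We call a $p$-value \emph{valid} if $P(p\le\alpha)\le\alpha$ for every $\alpha$, every
mass and every halo, when the tested operator is correct. A test of level $\alpha$ is
defined in the same way. Its power, $1-\beta$, is the probability that it rejects
when the data come from $\lambda$.

\subsection{Detector and Statistical Effects}

\noindent\textbf{Detector response.}
Unless stated otherwise, each target has one isotope and the recoil energy is measured
exactly. Section~\ref{sec:finite} explains which results survive finite resolution and
isotope mixtures.

\medskip\noindent\textbf{Poisson noise.}
The events form independent Poisson processes. An integral sign without a variable
includes the sum over targets, and all spectra have finite integrals. If $X$ is the
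sum of a bounded function $\phi$ over the events of a spectrum $\nu$, then
\begin{equation}
E_\nu\,e^{X}=\exp\int\nu\,(e^{\phi}-1).
\label{mgf}
\end{equation}

\noindent\textbf{Distances.}
For $0<\theta<1$ and a set $\cS$ of spectra, define
\begin{equation}
d_\theta(\lambda,\nu)=\theta\lambda+(1-\theta)\nu-\lambda^\theta\nu^{1-\theta},
\qquad D_\theta(\cS)=\inf_{\nu\in\cS}\int d_\theta(\lambda,\nu).
\end{equation}
The function $d_\theta$ is nonnegative, convex in $\nu$, and zero at $\nu=\lambda$. As
$\theta\uparrow1$, the ratio $d_\theta/(1-\theta)$ increases to
$\nu-\lambda+\lambda\ln(\lambda/\nu)$.

\medskip\noindent\textbf{Testing a convex set.}
The following lemma is an unbinned version of a known construction; see
Ref.~\cite{GJN} for binned Poisson data and for earlier work by Le Cam and Birg\'e.

\begin{lemma}\label{lem:convex}
Let $\cS$ be a nonempty convex set of spectra with $D_\theta(\cS)>d\ge0$. There are a
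bounded function $\phi$ and a constant $U$ such that, with $X$ the sum of $\phi$ over
events, $p=\min(1,e^{-\theta X-U})$ is valid for every $\nu\in\cS$, and
\begin{equation}
P_\lambda(p>\alpha)\le\exp\frac{(1-\theta)\ln(1/\alpha)-d}{\theta}.
\label{miss}
\end{equation}
\end{lemma}

\begin{proof}
Let
\[
\Gamma(\phi,\nu)=(1-\theta)\int\nu\,(1-e^{\theta\phi})
+\theta\int\lambda\,(1-e^{-(1-\theta)\phi}).
\]
The integrand is largest at $\phi=\ln(\lambda/\nu)$, where it equals $d_\theta$. Now
restrict to $|\phi|\le B$. Where $\lambda>e^B\nu$, the choice $\phi=B$ gives at least
$\lambda(\theta-e^{-(1-\theta)B})$, while $d_\theta\le\theta\lambda$. The region
$\nu>e^B\lambda$ is symmetric. The restriction therefore loses a fraction of
$d_\theta$ that tends to zero uniformly as $B\to\infty$. For large $B$ we thus have
$\inf_\nu\max_\phi\Gamma>d$.

The set $|\phi|\le B$ is convex and weak-$*$ compact. The functional $\Gamma$ is
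affine in $\nu$. It is concave in $\phi$ and continuous in the norm of
$L^2(\lambda+\nu)$, hence weak-$*$ upper semicontinuous. Under these conditions the
minimax theorem \cite{Fan} allows the infimum and maximum to be exchanged. So one
$\phi$ has $\Gamma(\phi,\nu)>d$ for all $\nu\in\cS$. Put
$U=\inf_\nu\int\nu(1-e^{\theta\phi})$ and $V=\int\lambda(1-e^{-(1-\theta)\phi})$, so
that
\begin{equation}
(1-\theta)U+\theta V\ge d.
\label{UV}
\end{equation}
By Eq.~\eqref{mgf}, $E_\nu e^{\theta X+U}\le1$ and
$E_\lambda e^{-(1-\theta)X}=e^{-V}$. Markov's inequality applied to the first relation
gives validity. Applied to the second, together with Eq.~\eqref{UV}, it gives
Eq.~\eqref{miss}.
\end{proof}

If a hypothesis is covered by several sets, the largest of their $p$-values is valid
for the whole hypothesis, with no trials factor \cite{Berger}. We use this repeatedly.

\subsection{Defining the Hypotheses}

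At fixed mass the allowed spectra form a convex set, but their union over masses in
general does not. We now show how to cover that union by very few convex sets.

Put $r_T(m)=\mu_T/\mu_k$ and $y=q/r_T(m)$. Events with equal $y$ have equal minimal
speed if the mass is $m$. Consider all $k$-tuples $g$ of nonnegative, nonincreasing
functions, each tuple identified with its spectrum \eqref{rate}. Define the convex
sets
\begin{align}
\C_+(m)&=\{g:\ g_1(r_1y)\ge g_2(r_2y)\ge\dots\ge g_k(r_ky)\ \text{for all }y\},\\
\C_-(m)&=\{g:\ g_1(r_1y)\le g_2(r_2y)\le\dots\le g_k(r_ky)\ \text{for all }y\}.
\end{align}
The $q^n$ operator with mass $m$ predicts exactly the set
$\C_0(m)=\C_+(m)\cap\C_-(m)$. The hypothesis to be tested is
$\Hn=\bigcup_m\C_0(m)$.\footnote{We include $m=0$ and $m=\infty$, where $r_T=1$ and
$r_T=M_T/M_k$, and we allow $g_T=\infty$ where $W_T=0$. Truncating $g$ and then moving
$m$ shows that these spectra are $L^1$ limits of ordinary ones. Including them does
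not change the level of any test.}
We abbreviate $D_\pm(m)=D_\theta(\C_\pm(m))$ and $D_\theta=D_\theta(\Hn)$.

\begin{lemma}\label{lem:order}
As $m$ increases, $\C_+(m)$ shrinks and $\C_-(m)$ grows. In particular, for any trial
mass $m_*$, the set $\C_0(m)$ lies in $\C_+(m_*)$ if $m\ge m_*$ and in $\C_-(m_*)$ if
$m\le m_*$.
\end{lemma}

\begin{proof}
The conditions for $\C_+(m)$ read $g_T(\rho_Tq)\ge g_{T+1}(q)$, with
$\rho_T=\mu_T/\mu_{T+1}$. This ratio increases with $m$ because $M_T>M_{T+1}$, and
$g_T$ is nonincreasing. The conditions therefore become stronger as $m$ increases.
The reversed conditions become weaker.
\end{proof}

The next lemma shows that these one-sided conditions retain a fixed share of the
information. The optimality bounds at finite exposure rest on it.

\begin{lemma}\label{lem:lattice}
(a) For every signal and every $m$,
\begin{equation}
D_+(m)+D_-(m)\ge D_\theta(\C_0(m))\ge D_\theta.
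\end{equation}
(b) If $k=2$ and $t_1,t_2$ are nonincreasing, then for all $m$ and $m'$,
\begin{equation}
D_\theta\big(\C_+(m)\cap\C_-(m')\big)\ge D_+(m)+D_-(m').
\end{equation}
\end{lemma}

\begin{proof}
(a) Take one member of $\C_+(m)$ and one of $\C_-(m)$. As functions of $y$, write them
as $a_1\ge\dots\ge a_k$ and $a_1'\le\dots\le a_k'$. The function
\[
G=\max_S\,\min(a_S,a_S')
\]
is nonincreasing and satisfies $G\ge\min(a_T,a_T')$ for every $T$. For $S\ge T$ we
have $a_S\le a_T$, and for $S\le T$ we have $a_S'\le a_T'$. Hence also
$G\le\max(a_T,a_T')$. So $G$ lies between $a_T$ and $a_T'$ on every target, and using
it on all targets defines a member of $\C_0(m)$. Since $d_\theta$ is convex and
nonnegative, its value for $G$ is at each point at most the sum of its values for
$a_T$ and $a_T'$. Integrate and take infima.

(b) Given $g$ in the intersection, set
\[
g^+=\big(\max(g_1,t_1),\,\min(g_2,t_2)\big),\qquad
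g^-=\big(\min(g_1,t_1),\,\max(g_2,t_2)\big).
\]
All four functions are nonincreasing, with $g^+\in\C_+(m)$ and $g^-\in\C_-(m')$. At
each point one of $g_T^\pm$ equals $g_T$ and the other equals $t_T$, for which
$d_\theta=0$. The distance of $g$ from the signal is thus the sum of the distances of
$g^+$ and $g^-$.
\end{proof}

\section{Results}

We first give an explicit test. We then ask how well the best test can do at a fixed
exposure, at large exposure, and for light DM. The last subsection compares targets
for a 10~GeV particle.

\subsection{An Exact Test from Scattering Kinematics}

By Lemma~\ref{lem:order}, the halo functions inferred with the correct operator never
cross. Finding the heavy target below the light one at some speed excludes all masses
above $m_*$. Finding it above the light one at another speed excludes all masses below
$m_*$. To make this a test we condition on the pooled event positions, a standard
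device for comparing point processes \cite{DR}.

Fix $m_*$, and record for each event its target $T_i$ and its value
$y_i=q_i/r_{T_i}(m_*)$. Define
\begin{equation}
w_T(y)=r_TW_T(r_Ty),\qquad \pi_T(y)=\frac{w_T(y)}{\sum_Sw_S(y)}.
\label{pi}
\end{equation}
The \emph{reference law} keeps the $y_i$ and redraws the labels $T_i$ independently
with probabilities $\pi_T(y_i)$. Choose scores $z_1\ge\dots\ge z_k$ and two weight
functions $\psi_\pm\ge0$, and let $S_\pm=\sum_i\psi_\pm(y_i)z_{T_i}$. Let $p_+$ be the
reference probability that $S_+$ is at most its observed value. Let $p_-$ be the
reference probability that $S_-$ is at least its observed value.

\begin{theorem}[Crossing test]\label{thm:cross}
In the absence of background, $p_\pm$ is valid for $\C_\pm(m_*)$. Consequently
$p=\max(p_+,p_-)$ is valid for $\Hn$ at any exposure.
\end{theorem}

\begin{proof}
Given the $y_i$, the labels are independent, with probabilities proportional to
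$w_Ta_T$, where $a_T=g_T(r_Ty_i)$. In $\C_+(m_*)$ the $a_T$ are nonincreasing in $T$,
so for every $j$
\[
\frac{\sum_{T\le j}w_Ta_T}{\sum_Tw_Ta_T}\ge\sum_{T\le j}\pi_T.
\]
Each score $z_{T_i}$, and hence $S_+$, is then stochastically at least as large as
under the reference law. This gives $P(p_+\le\alpha)\le\alpha$. The argument for $p_-$
is symmetric, and Lemma~\ref{lem:order} shows that the two sets cover $\Hn$.
\end{proof}

For two targets, let $\psi_\pm$ be the indicators of two bins, and make $\pi_1$
constant in each bin by randomly discarding events. The test then consists of two
binomial tail probabilities computed from four counts. It needs no halo fit, no scan
over masses and no simulation.

\subsection{Operator Discrimination at Fixed Exposure}\label{sec:finite}

The difficulty of the problem is measured by a single number,
\begin{equation}
D\equiv D_{1/2}=\frac12\inf_{\nu\in\Hn}\int\big(\sqrt\lambda-\sqrt\nu\big)^2.
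\end{equation}
It is proportional to the exposure when signal and background are scaled together.

\begin{theorem}\label{thm:finite}
Let $\alpha,\beta>0$ with $\alpha+\beta<1$. Consider tests of $\Hn$ with level
$\alpha$ and power at least $1-\beta$ against a given signal.
\begin{enumerate}
\item[(a)] Such a test exists only if
$D\ge-\ln\big[\sqrt{\alpha(1-\beta)}+\sqrt{\beta(1-\alpha)}\,\big]$.
\item[(b)] Such a test exists if $D>\ln(2/\alpha\beta)$.
\item[(c)] If $k=2$ and $t_1,t_2$ are nonincreasing, such a test also exists if, for
some $\theta$ and some integer $J\ge2$,
\[
(1-1/J)\,D_\theta>(1-\theta)\ln(1/\alpha)+\theta\ln(J/\beta).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) For $\nu\in\Hn$, the overlap $\int\sqrt{dP_\lambda\,dP_\nu}$ of the two Poisson
laws is $\exp(-\int d_{1/2})$. Apply the Cauchy--Schwarz inequality on the rejection
region and on its complement. This bounds the overlap by the bracket in (a), evaluated
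at the actual error rates. The bracket increases with both rates while their sum is
below one. Now take the infimum over $\nu$.

(b) Take $\theta=1/2$. By Lemma~\ref{lem:lattice}(a), every mass has $D_+(m)\ge D/2$
or $D_-(m)\ge D/2$. Let $\cS_\pm$ be the union of the sets $\C_\pm(m)$ for which
$D_\pm(m)\ge D/2$. By Lemma~\ref{lem:order} each is a nested union of convex sets, and
is therefore convex. Together they cover $\Hn$, and each is at distance at least $D/2$
from the signal. Apply Lemma~\ref{lem:convex} with $d=\frac12\ln(2/\alpha\beta)$ to
each nonempty one, and reject if all the $p$-values are at most $\alpha$. Each fails
to do so with probability at most $\beta/2$.

(c) For $j=1,\dots,J$, let $I_j$ be the set of masses with
\[
D_+(m)\ge\frac{j-1}{J}D_\theta,\qquad D_-(m)\ge\frac{J-j}{J}D_\theta.
\]
By Lemma~\ref{lem:lattice}(a), every $m$ lies in the $I_j$ with
$j=\min(J,1+\lfloor JD_+(m)/D_\theta\rfloor)$. The sets
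\[
\cS_j=\Big(\bigcup_{m\in I_j}\C_+(m)\Big)\cap\Big(\bigcup_{m'\in I_j}\C_-(m')\Big)
\]
are convex and cover $\Hn$. By Lemma~\ref{lem:lattice}(b),
$D_\theta(\cS_j)\ge(1-1/J)D_\theta$. Apply Lemma~\ref{lem:convex} to each nonempty
one, with $d$ equal to the right-hand side in (c). Each fails to reject with
probability at most $\beta/J$.
\end{proof}

For $\alpha=\beta=0.05$, the condition $D\ge0.830$ is necessary and $D>6.69$ is
sufficient. Under the assumptions of (c), $D>4.61$ is sufficient (take $\theta=1/2$
and $J=9$). The required exposure is thus known within a factor of 8.1 in general, and
5.6 for two targets with $\Delta>0$. These constants do not depend on the halo, the
mass, the thresholds, the form factors or the background.

With finite energy resolution or several isotopes, the observed spectrum is still an
affine function of $g$, provided each isotope is counted as a target.
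Lemmas~\ref{lem:convex} and \ref{lem:order} and part (a) then hold for the observed
spectra. They give a valid test, with power at least $1-\beta$ whenever both
$D_\pm(m_*)$ exceed $\frac12\ln(2/\alpha\beta)$ at $\theta=1/2$ for some $m_*$.
Lemma~\ref{lem:lattice} uses sharp resolution, so we do not claim the same optimality
constants in that setting.

\subsection{Operator Discrimination at Large Exposure}

The tests of Theorem~\ref{thm:finite} are valid whatever the signal, but they are
tuned to a given $\lambda$. At large exposure neither this tuning nor the constant
factor is needed. Define
\begin{equation}
K(\lambda)=\inf_{\nu\in\Hn}\int\Big[\nu-\lambda+\lambda\ln\frac\lambda\nu\Big].
\end{equation}
Then $2K$ is the log-likelihood ratio of Ref.~\cite{MYZ}, unbinned, evaluated on
noise-free data and minimized over all masses and halos. Its interpretation as a
squared significance \cite{Cowan} normally relies on Wilks' theorem, which does not
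apply to a monotone function with infinitely many free parameters.

\begin{theorem}\label{thm:large}
Multiply all exposures and backgrounds by $L$. There is a $p$-value $p_L$, valid for
every $L$ and independent of the signal, such that
\[
P_\lambda\big(p_L\le e^{-\kappa L}\big)\to1\quad\text{as }L\to\infty
\]
for every signal $\lambda$ and every $\kappa<K(\lambda)$. For any valid $p$-value and
any $\kappa>K(\lambda)$, this probability tends to zero.
\end{theorem}

\begin{proof}
Fix $\lambda$ and $0\le\kappa<K(\lambda)$. We claim that each $m\in[0,\infty]$ has a
neighborhood $[m_a,m_b]$ and a value of $\theta$ with
\begin{equation}
D_\theta\big(\C_+(m_a)\cap\C_-(m_b)\big)>(1-\theta)\kappa.
\label{local}
\end{equation}
Otherwise there are neighborhoods shrinking to $m$, values $\theta_j\uparrow1$, and
tuples $g^j$ in the corresponding sets with
$\int d_{\theta_j}/(1-\theta_j)\le\kappa+1/j$. By Helly's selection theorem, a
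subsequence of these monotone functions converges pointwise to some $g$. The two
orderings force $g_{T+1}(q)=g_T(\rho_T(m)q)$ at points of continuity. By Fatou's lemma
and monotonicity in $\theta$, the limit has $\int d_\theta/(1-\theta)\le\kappa$ for
every $\theta$. Its spectrum is therefore integrable, and it agrees almost everywhere
with a member of $\C_0(m)$. Letting $\theta\uparrow1$ gives $K(\lambda)\le\kappa$, a
contradiction.

Finitely many of these neighborhoods cover $[0,\infty]$, so the corresponding convex
sets cover $\Hn$. Apply Lemma~\ref{lem:convex} to each with some $d>(1-\theta)\kappa$,
and take the largest of the $p$-values $\min(1,e^{-\theta X-LU})$. This is valid at
exposure $L$. Under a signal $\lambda'$, the law of large numbers gives
\[
(\theta X+LU)/L\to\theta\int\phi\lambda'+U.
\]
At $\lambda'=\lambda$ this limit exceeds $\kappa$, by Eq.~\eqref{UV} and
$V\le(1-\theta)\int\phi\lambda$. Since each $\phi$ is bounded, the same holds on an
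$L^1$ neighborhood of $\lambda$.

The space $L^1$ is separable. For each rational $\kappa\ge0$, countably many such
neighborhoods therefore cover all signals with $K>\kappa$. List all the resulting
$p$-values as $p^{(1)},p^{(2)},\dots$, and set
$p_L=\min\{1,\inf_i i(i+1)p^{(i)}\}$. This is valid by the union bound, and the
factors $i(i+1)$ do not affect the exponent.

The converse is the standard bound on Bahadur slopes \cite{Rag}. Choose $\nu\in\Hn$
and $\kappa'<\kappa$ so that the integral defining $K$ is below $\kappa'$. Under
$\lambda$, the likelihood ratio of $\lambda$ to $\nu$ is at most $e^{\kappa'L}$ with
probability tending to one. Hence
$P_\lambda(p\le e^{-\kappa L})\le e^{(\kappa'-\kappa)L}+o(1)$.
\end{proof}

The best valid significance is therefore $\sqrt{2LK}$ standard deviations to leading
order. The construction of $p_L$ is an existence proof rather than a practical recipe.

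\subsection{Operator Discrimination for Light Dark Matter}\label{sec:light}

For $m\ll M_T$ the problem can be solved at every confidence level. Take a signal with
exponent $n-\Delta$, mass $m$, halo function $\eta$ and no background. Let $x=\ln v$,
where $v$ is the true minimal speed of a recoil. Write the signal density in $x$ as
$Nf_T(x)$, with $\sum_T\int f_T\,dx=1$, and put
\begin{equation}
s=-\frac{d\ln\eta}{d\ln v},\qquad u=s+\Delta,\qquad \zeta_T=\frac1{M_T}.
\end{equation}
We assume that each $f_T$ is positive and $C^2$ on a closed, bounded window, and zero
outside it. We also assume that $\eta$ is positive and $C^2$, with $u>0$, on an open
interval containing all the windows. The condition $u>0$ is automatic for $\Delta>0$.
For $\Delta<0$ it says that the apparent halo function is still decreasing. Define
\begin{equation}
\bar\zeta(x)=\frac{\sum_Tf_T\zeta_T}{\sum_Tf_T},\qquad
\omega(x)=\sum_Tf_T\,(\zeta_T-\bar\zeta)^2,\qquad \Omega=\int\omega\,dx,
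\end{equation}
and let averages and variances be taken with the weight $\omega/\Omega$.

\begin{theorem}\label{thm:light}
Hold $M_T$, $f_T$ and the shape of $\eta$ fixed. Let $m\to0$ and $N\to\infty$ with
\begin{equation}
\cZ^2=N\,m^2\,\Omega\;\frac{\Delta^2\,{\rm Var}(s)}{\langle(s+\Delta)^2\rangle}
\label{Z}
\end{equation}
fixed and positive. Then the largest power of any level-$\alpha$ test of $\Hn$ tends
to $\Phi(\cZ-z_\alpha)$, where $\Phi$ is the normal distribution function and
$z_\alpha=\Phi^{-1}(1-\alpha)$.
\end{theorem}

\begin{proof}
Let $\tau(x)=e^{-\Delta x}\eta(e^x)$, so that $(\ln\tau)'=-u$. Up to a common constant,
Eq.~\eqref{apparent} reads $t_T=(1+m\zeta_T)^\Delta\tau(x)$. A trial mass $m+\ell$
assigns to an event the logarithmic speed $x'=x+\epsilon_T$, up to a common shift,
where
\[
\epsilon_T=\ln\Big(1+\frac{\ell}{M_T+m}\Big)=\ell\zeta_T+O(m^2+\ell^2).
\]
The set $\C_0(m+\ell)$ consists of the tuples $g_T=G(x+\epsilon_T)$ with $G$
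nonincreasing. Put $c=\Delta\langle u\rangle/\langle u^2\rangle$ and
$\psi_0=\Delta-cu$. Then
\begin{equation}
\langle\psi_0u\rangle=0,\qquad
\langle\psi_0^2\rangle=\Delta\langle\psi_0\rangle
=\frac{\Delta^2\,{\rm Var}(s)}{\langle u^2\rangle},\qquad
1-c=\frac{\langle su\rangle}{\langle u^2\rangle}>0.
\label{proj}
\end{equation}

\emph{Upper bound.} Take $\ell=-cm$, which gives a positive trial mass. Take
$G=\tau e^{mh}$ near the windows, with $h$ smooth, and continue it by constants
elsewhere. Since $u>0$, $G$ is nonincreasing for small $m$. The resulting $\nu\in\Hn$
satisfies
\[
\ln(\nu_T/\lambda_T)=m\,(h-\zeta_T\psi_0)+O(m^2)
\]
uniformly on the windows. The log-likelihood ratio of $\lambda$ to $\nu$ is therefore
asymptotically normal, with variance $\sigma^2=Nm^2\sum_T\int f_T(h-\zeta_T\psi_0)^2dx$
and mean $\pm\sigma^2/2$ under the two spectra. By the Neyman--Pearson lemma, the
power is at most $\Phi(\sigma-z_\alpha)+o(1)$. Letting $h$ approach $\bar\zeta\psi_0$
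in mean square gives $\sigma^2\to Nm^2\Omega\langle\psi_0^2\rangle=\cZ^2$.

\emph{The test.} Choose a smooth $\psi$, supported in the union of the windows and
away from their edges, with $\langle\psi u\rangle=0$. Such functions approximate
$\psi_0$ in $L^2(\omega)$. For the trial mass $m+\ell$, let $\pi_T^\ell$ be the label
probabilities \eqref{pi}, and set
\[
S(\ell)=\sum_i\psi(x_i')\Big[\zeta_{T_i}-\sum_T\pi_T^\ell(x_i')\,\zeta_T\Big].
\]
On $\C_0(m+\ell)$ the labels follow the reference law exactly. Rejecting this mass when
$S(\ell)$ exceeds its reference $(1-\alpha)$ quantile thus has level $\alpha$. We do
this for each $\ell\in[-m,\ell_0]$, where $\ell_0=m^{3/4}$ in fixed units. All larger
masses are tested together by the value $p_+$ of Theorem~\ref{thm:cross}, with
$m_*=m+\ell_0$ and scores $-\zeta_T$. We reject the operator if every mass is rejected.
This test has level $\alpha$ for every $N$.

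\emph{Its power.} At a given $x'$, the apparent halo function of target $T$ is
\[
(1+m\zeta_T)^\Delta\,\tau(x'-\epsilon_T)
=\tau(x')\big[1+\zeta_T(\Delta m+u\ell)+O(m^2+\ell^2)\big].
\]
The leading term does not contribute to the mean of $S$, so
\begin{equation}
E_\lambda S(\ell)=N\Omega\,\big\langle\psi\,(\Delta m+u\ell)\big\rangle
+O\big(N(m^2+\ell^2)\big).
\label{mean}
\end{equation}
We have $\langle\psi u\rangle=0$, and $N\ell_0^2=o(\sqrt N)$ because
$N\propto m^{-2}$. The mean is therefore $Nm\Omega\Delta\langle\psi\rangle+o(\sqrt N)$
uniformly for $\ell\in[-m,\ell_0]$.

Each summand of $S(\ell)$ has bounded first and second derivatives in $\ell$. By
Taylor expansion, the fluctuation of $S(\ell)$ about its mean differs from that of
$S(0)$ by $O_P(\ell_0\sqrt N+N\ell_0^2)=o_P(\sqrt N)$, uniformly in $\ell$. The
variable $S(0)$ is asymptotically normal with variance $N\Omega\langle\psi^2\rangle$.
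The reference variance is Lipschitz in $\ell$ with constant $O_P(N)$, so it equals the
same quantity up to a uniform factor $1+o_P(1)$. By the Berry--Esseen theorem, the
reference quantile is then $z_\alpha\sqrt{N\Omega\langle\psi^2\rangle}+o_P(\sqrt N)$.
All these masses are thus rejected simultaneously with limiting probability
\[
\Phi\Big(m\sqrt{N\Omega}\,\frac{\Delta\langle\psi\rangle}{\sqrt{\langle\psi^2\rangle}}
-z_\alpha\Big).
\]
By Eq.~\eqref{proj}, this approaches $\Phi(\cZ-z_\alpha)$ as $\psi\to\psi_0$.

For the larger masses, take a smooth $\psi_+\ge0$ of the same support type, with
$\langle\psi_+\rangle>0$. Equation~\eqref{mean}, with $\psi_+$ in place of $\psi$ and
$\ell=\ell_0$, gives an excess of light-target events of order $N\ell_0\gg\sqrt N$.
Hence $p_+\to0$ in probability.
\end{proof}

The removal of the mass direction by orthogonal projection follows Stein's treatment
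of nuisance parameters \cite{Stein}. The theorem shows that the condition
$\cZ=z_\alpha+z_\beta$ gives the asymptotically necessary and sufficient number of
events. For two targets with $f_1\propto f_2$ it reduces to Eq.~\eqref{intro}, since
$\ln(\mu_1/\mu_2)\simeq m(1/M_2-1/M_1)$.

Equation~\eqref{Z} makes quantitative the loss of sensitivity noted in
Ref.~\cite{CFS}. The required number of events grows as $m^{-2}$ for any fixed windows
in speed, so a lower threshold changes only the coefficient. The best imitation of the
signal has mass $m\langle s(s+\Delta)\rangle/\langle(s+\Delta)^2\rangle$. Once the mass
is free, the information comes from the variation of the slope $s$, and it vanishes
for a power-law halo function.

\subsection{Comparison of Targets}

We take a momentum-independent signal with $m=10$~GeV and $f_n=f_p$, and test the
$q^2$ operator. No single target can exclude this operator without a halo model. We
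use nuclear masses of $122$, $68$, $37.2$, $18.6$ and $3.73$~GeV for Xe, Ge, Ar, Ne
and He.

\medskip\noindent\textbf{A solvable model.}
Let the true halo function be $\eta\propto e^{-v^2/v_0^2}$, with no thresholds, form
factors or background. Let each of two targets have $N$ expected events. The tested
hypothesis still contains all halos and masses. Put $\delta=\ln(\mu_1/\mu_2)$, and
consider the trial mass for which this logarithm equals $\delta-\epsilon$.

In a variable $\xi\propto y^2$, the two signal densities are $Ne^{-\xi}$ and
$N\gamma e^{-\gamma\xi}$, with $\gamma=e^{2\epsilon}$. The ratio
$o=w_1/w_2=e^{2\delta-4\epsilon}$ is constant. The pointwise best fit is
$\sqrt G=(o\sqrt{t_1}+\sqrt{t_2})/(1+o)$, which is nonincreasing and therefore
allowed. Its distance from the signal is
\[
\frac{N}{2(1+o)}\int_0^\infty
\big(e^{-\xi/2}-\sqrt{o\gamma}\,e^{-\gamma\xi/2}\big)^2d\xi .
\]
Evaluating the integral and minimizing over the trial mass gives
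\begin{equation}
D=\frac N2\Big[1-\max_\epsilon\frac1{\cosh\epsilon\,\cosh(\delta-2\epsilon)}\Big].
\label{solvable}
\end{equation}
The maximum is at $\tanh\epsilon=2\tanh(\delta-2\epsilon)$. It lies in
$0<\epsilon<\delta/2$ and so corresponds to a positive mass. For small $\delta$,
$D\simeq N\delta^2/20$. This agrees with $D\simeq\cZ^2/8$ and Eq.~\eqref{intro}, where
$\langle s\rangle=2$ and ${\rm Var}(s)=4$. Table~\ref{tab:counts} lists the resulting
event numbers.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|r|r|r|}
\hline
Targets & $\delta$ & $D/N$ & Necessary & Estimate & Sufficient\\ \hline
Xe, Ge & 0.0584 & $1.706\times10^{-4}$ & 4800 & 7900 & 27100\\
Xe, Ar & 0.1593 & $1.267\times10^{-3}$ & 650 & 1070 & 3700\\
Xe, Ne & 0.3515 & $6.12\times10^{-3}$ & 135 & 220 & 760\\
Xe, He & 1.2244 & $6.75\times10^{-2}$ & 12 & 18 & 69\\ \hline
\end{tabular}
\caption{Events per target needed in the solvable model to exclude $q^2$ scattering for
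all halos and masses, with $\alpha=\beta=0.05$. The necessary and sufficient numbers
are the bounds of Theorem~\ref{thm:finite}(a) and (c), rounded outward. The estimate
sets $\cZ=3.29$ in Eq.~\eqref{intro} and is an approximation for small $\delta$.}
\label{tab:counts}
\end{table}

\noindent\textbf{A four-count test with thresholds.}
Now take the halo of Ref.~\cite{MYZ} as the truth, with $v_0=220$~km/s,
$v_e=232$~km/s and $v_{\rm esc}=544$~km/s. Use argon between $5.03$ and $22.4$~keV,
helium between $9.32$ and $41.4$~keV, and $m_*=6.42$~GeV. These windows coincide in
$y$. We flatten the form factors by randomly discarding at most about 15\% of the
events, and choose the exposures so that $\pi_1=1/2$. Each half of the crossing test is
then the test of a fair coin.

Table~\ref{tab:four} gives the expected counts, derived in the Appendix, for 100
retained argon events. The helium window then contains about 111 events. Rounded to
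integers, the counts give $p_+\simeq0.007$ and $p_-\simeq0.003$. Such data exclude the
$q^2$ operator at better than 99\% confidence for every halo and mass. In a normal
approximation, the probability of a 95\% exclusion is about 70\%, and about 95\% at
twice the exposure.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Bin & Ar [keV] & He [keV] & Ar events & He events & Masses excluded\\ \hline
Soft & 5.03--6.43 & 9.32--11.9 & 42.1 & 68.6 & $m\ge6.42$~GeV\\
Hard & 8.85--22.4 & 16.4--41.4 & 21.0 & 5.9 & $m\le6.42$~GeV\\ \hline
\end{tabular}
\caption{Expected counts for a momentum-independent 10~GeV signal. Under the $q^2$
hypothesis, the same target must have the larger expected count in both bins.}
\label{tab:four}
\end{table}

These event numbers are several times smaller than the 1000 per target that
Ref.~\cite{MYZ} needed with a known halo. The gain comes from the light target, and it
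is costly: the helium exposure here is about 250 times the argon exposure. The example
illustrates event counts and is not a forecast for a planned experiment.

\section{Conclusions}

We have treated the extraction of the momentum dependence of DM scattering with no
assumption about the halo or the mass. The correct operator orders the inferred halo
functions by nuclear mass, and a crossing excludes an operator with a guaranteed error
rate at any number of events. For detectors with sharp resolution, the distance $D$
fixes the required exposure up to a universal constant, and $K$ gives the optimal
significance at large exposure. For light DM, Eq.~\eqref{Z} gives the asymptotically
exact event count. It shows that the controlling quantity is the spread of reduced
masses among the targets, which lower thresholds cannot replace.

The results assume elastic scattering, a known detector response, and a specified
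$f_n/f_p$ unless the targets have equal $Z/A$. An uncertainty in the relative
normalization of the targets would have to be added to the hypothesis. The lower bounds
allow any mass and any speed. If an escape speed or a mass range is imposed, our tests
remain valid but more powerful ones may exist. Whether the optimality constants of
Theorem~\ref{thm:finite} survive finite energy resolution remains open.

\appendix

\section{Counts for the Four-Count Test}

In this appendix speeds are in units of $v_0$. In the Galactic frame the distribution
is proportional to $e^{-w^2}-e^{-v_{\rm esc}^2}$ for speeds $w<v_{\rm esc}$. For
$v>v_{\rm esc}-v_e$, the angular integration gives
\[
\eta(v)\propto\int_{v-v_e}^{v_{\rm esc}}P(w)\,dw,\qquad
P(w)=e^{-w^2}-e^{-v_{\rm esc}^2}\,(1+v_{\rm esc}^2-w^2).
\]
With the form factor flattened, the number of events above the minimal speed $v$ is
proportional to $\int_v^\infty2v'\eta(v')\,dv'$, and hence to
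\begin{equation}
H(v)=\int_{v-v_e}^{v_{\rm esc}}\big[(w+v_e)^2-v^2\big]P(w)\,dw.
\end{equation}
This integral reduces to error functions and elementary terms. Its values at the bin
edges are as follows.
\begin{center}
\begin{tabular}{|c|ccc|ccc|}
\hline
 & \multicolumn{3}{c|}{Argon} & \multicolumn{3}{c|}{Helium}\\ \hline
$v$ [km/s] & 368 & 416 & 488 & 460 & 520 & 610\\
$H$ & 0.4663 & 0.2700 & 0.0979 & 0.1498 & 0.0570 & 0.0080\\ \hline
\end{tabular}
\end{center}
Both hard bins extend to the kinematic endpoint, where $H=0$.

The ratio $\mu_{\rm Ar}/\mu_{\rm He}$ is $r=2.901$ at the true mass and $r_*=r/1.25$
at $m_*$. At equal $y$, the true minimal speed in helium is therefore $1.25$ times that
in argon. With $w_1=w_2\propto y^3$, Eq.~\eqref{apparent} gives event densities
proportional to $r_*^{-2}\,y\,\eta(v)$ in argon and $y\,\eta(1.25v)$ in helium, where
$v\propto y$ is the argon speed. If an argon bin contains $C$ times its decrement of
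$H$, a helium bin thus contains $Cr_*^2/1.25^2=3.447\,C$ times its own decrement.
Setting $C=100/0.4663$ gives Table~\ref{tab:four}.

The binomial tail probabilities are
\[
p_+=2^{-111}\sum_{j\le42}\binom{111}{j}\simeq0.007,\qquad
p_-=2^{-27}\sum_{j\le6}\binom{27}{j}=\frac{397594}{2^{27}}\simeq0.003.
\]
Finally, the condition $w_1=w_2$ fixes the ratio of helium to argon exposure at
$0.85\,(40/4)^2\,(3.73/37.2)\,r_*^4\simeq250$, where $0.85$ is the argon Helm factor
$F^2$ at the top of the window.

\end{document}
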